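\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{titlesec}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\minisec}[1]{\bigskip\noindent{\bf #1.}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\rel}[2]{\langle #1,#2\rangle}

\titleformat{\section}{\large\sc}{\thesection.}{1em}{}

\title{\sc Simple Permutations: Decidability without Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall, Ru\v{s}kuc, and Vatter showed that one can decide whether a finitely based permutation class has infinitely many simple members. We give a short proof that needs no list of unavoidable substructures and assumes only Ramsey's theorem and the basic properties of regular languages.
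\end{abstract}

\section{Introduction}

Every permutation is assembled from simple ones by substitution, and a class with only finitely many simple members is correspondingly tame. Albert and Atkinson~\cite{AA} proved that such a class has a finite basis, no infinite antichain, and an algebraic generating function. Our purpose is to give a short, self-contained proof that their hypothesis can be tested:

\begin{theorem}[Brignall, Ru\v{s}kuc, and Vatter~\cite{BRV}]\label{main}
There is an algorithm which, given a finite set $B$ of permutations, determines whether $\Av(B)$ contains infinitely many simple permutations.
\end{theorem}

The original proof rests on a theorem of Brignall, Huczynska, and Vatter~\cite{BHV}, by which every long simple permutation contains a long proper pin sequence, parallel alternation, or wedge simple permutation. The last two families are handled by computing the bases of three classes, and the first by an order on pin words and a transducer for that order. Bassino, Bouvel, Pierrot, and Rossin~\cite{BBPR} developed this into an efficient algorithm. Brignall, Choi, Jeong, and Oum~\cite{BCJO} proved the analogue for graphs with a more elementary treatment of words, starting from the list of unavoidable prime graphs found by Chudnovsky, Kim, Oum, and Seymour~\cite{CKOS}.

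All of these arguments begin with a classification, and our point is that none is needed. We first ask whether the class contains arbitrarily long \emph{chains}, a version of pin sequences. This is a question about a regular language, and a positive answer gives infinitely many simple permutations. If the answer is negative, then Ramsey's theorem finds a homogeneous configuration of bounded size in every long simple member of the class. We never determine what this configuration looks like. Whatever it is, it can be stretched to produce arbitrarily long simple members, so it is enough to search for it.

\minisec{Permutation classes}
We identify a permutation $\pi$ with its set of points $(i,\pi(i))$, and regard each subset of these points as the permutation to which it is order isomorphic. The permutations arising in this way are \emph{contained} in $\pi$, and $\Av(B)$ is the class of permutations containing no member of $B$. Throughout, $B$ is a finite set of nonempty permutations, $\C=\Av(B)$, and $k\ge 3$ is an upper bound on the lengths of the members of $B$. We write $[n]=\{1,\dots,n\}$.

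\minisec{Simple permutations}
The relative position of two points $p=(x,y)$ and $q=(x',y')$ of a permutation is recorded by
$$
\rel{p}{q}=(\sgn(x'-x),\,\sgn(y'-y))=-\rel{q}{p}.
$$
This is $0$ if $p=q$, and otherwise it is one of the four quadrants in $Q=\{-1,1\}^2$. A third point $r$ \emph{separates} $p$ and $q$ if $\rel{p}{r}\ne\rel{q}{r}$, that is, if it lies between them horizontally or vertically. An \emph{interval} of a set $S$ of points is a subset $I$ such that no point of $S\setminus I$ separates two points of $I$; equivalently, $I$ is contiguous in $S$ both in position and in value. We call $S$ \emph{simple} if it has no interval $I$ with $1<|I|<|S|$.

Two facts are immediate from the definition. An interval of an interval of $S$ is an interval of $S$, and an interval of $S$ meets any $X\subseteq S$ in an interval of $X$.

Rather than verify that particular permutations are simple, we use a weaker property. Say that $Y\subseteq S$ is \emph{rigid} in $S$ if every interval of $S$ that contains two points of $Y$ contains all of $Y$. The usual contraction of intervals gives the following.

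\begin{lemma}\label{rigid}
If $Y$ is rigid in $S$, then $S$ contains a simple permutation of length at least $|Y|$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. If $S$ is simple there is nothing to prove, so let $I$ be an interval with $1<|I|<|S|$. If $I$ contains two points of $Y$, then $Y\subseteq I$ and $Y$ is rigid in the smaller set $I$. Otherwise choose $q\in I$ with $I\cap Y\subseteq\{q\}$, and put $S'=(S\setminus I)\cup\{q\}$. For each interval $J$ of $S'$, either $J$ (if $q\notin J$) or $J\cup I$ (if $q\in J$) is an interval of $S$ having the same intersection with $Y$. Hence $Y$ is rigid in the smaller set $S'$.
\end{proof}

\section{Chains}\label{sec-chains}

A \emph{chain} of length $m$ is a sequence $p_1,\dots,p_m$ of distinct points such that, for every $j\ge 3$,
\begin{equation}\label{chain}
\rel{p_1}{p_j}=\dots=\rel{p_{j-2}}{p_j}\ne\rel{p_{j-1}}{p_j}.
\end{equation}
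For example, the entries $2,4,3,1$ of the permutation $2413$, taken in that order, form a chain. Since $p_{j+1}$ separates $p_j$ from each earlier point, induction shows that, in any set containing the chain,
\begin{equation}\label{forward}
\text{an interval containing $p_i$ and $p_j$, where $i<j$, also contains $p_{j+1},\dots,p_m$.}
\end{equation}

Chains are essentially the proper pin sequences of~\cite{BHV}, in the form given to them for graphs in~\cite{CKOS}. Both lemmas of this section have counterparts in those papers. The proof of the first follows \cite[Proposition~2.1]{CKOS}; see also Brignall, Mandrick, and Vatter~\cite{BMV}.

\begin{lemma}\label{exist}
If $a$, $b$, and $c$ are points of a simple permutation and $a\ne b$, then some chain in the permutation begins with $a,b$ and includes $c$.
\end{lemma}
\begin{proof}
Form a digraph on the points other than $a$, with an arc $p\to q$ whenever $q$ separates $a$ and $p$. Let $R$ be the set of points reachable from $b$, including $b$. Every point $q\notin R\cup\{a\}$ satisfies $\rel{p}{q}=\rel{a}{q}$ for all $p\in R$. Thus $R\cup\{a\}$ is an interval, and so it is the whole permutation.

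We may assume that $c\notin\{a,b\}$. Put $p_1=a$, and take a shortest path $b=p_2\to\dots\to p_m=c$. For $j\ge3$ there is an arc $p_{j-1}\to p_j$, but no arc $p_i\to p_j$ with $2\le i\le j-2$. This is precisely~\eqref{chain}.
\end{proof}

\begin{lemma}\label{long}
A chain of length $m$ contains a simple permutation of length at least $m-3$.
\end{lemma}
\begin{proof}
By Lemma~\ref{rigid}, it suffices to show that $\{p_3,\dots,p_{m-1}\}$ is rigid in the chain $p_1,\dots,p_m$. Let $I$ be an interval containing two of these points. By~\eqref{forward}, it contains $p_{m-1}$ and $p_m$. Suppose that $p_j\notin I$ for some $j\ge3$, and take $j$ as large as possible, so that $p_{j+1},p_{j+2}\in I$. As $p_j$ separates $p_1$ and $p_{j-1}$, one of these two points, say $q$, also lies outside $I$. Therefore
$$
\rel{p_j}{p_{j+1}}=\rel{p_j}{p_{j+2}}=\rel{q}{p_{j+2}}=\rel{q}{p_{j+1}},
$$
where the outer equalities hold because $I$ is an interval, and the middle one is~\eqref{chain} for $p_{j+2}$. This contradicts~\eqref{chain} for $p_{j+1}$.
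\end{proof}

\section{Chain Words}\label{sec-words}

The \emph{array} of a sequence $p_1,\dots,p_m$ of points, with repetitions allowed, is the $m\times m$ matrix with entries $\rel{p_i}{p_j}$. Call a square matrix over $Q\cup\{0\}$ \emph{legal} if it is the array of a sequence of points in some member of $\C$. Legality is decidable, because only members of length at most $m$ need be tried. It is also a local property.

\begin{lemma}\label{local}
A matrix is legal if and only if all its principal submatrices of order at most $k$ are legal.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, suppose that these submatrices of $A$ are legal. For $s=1,2$, write $i\le_s j$ if the $s$th coordinate of $A(i,j)$ is nonnegative. The principal submatrices of order at most $3$ are arrays, so $A(j,i)=-A(i,j)$, both relations are total and transitive, and in each of them $i$ and $j$ are tied exactly when $A(i,j)=0$. Identifying tied indices leaves a set with two linear orders, that is, a permutation $\pi$, and $A$ is the array of a sequence that includes every point of $\pi$. Any set of at most $k$ points of $\pi$ has a legal array and so forms a member of $\C$. Hence $\pi$ contains no member of $B$.
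\end{proof}

Let $\Sigma$ be the alphabet of pairs $(u,v)\in Q^2$ with $u\ne v$. To the word $w=(u_1,v_1)\cdots(u_m,v_m)$ we associate the antisymmetric $m\times m$ matrix $A_w$ whose entries above the diagonal are
$$
A_w(i,j)=
\begin{cases}
u_j&\text{if } i\le j-2,\\
v_j&\text{if } i=j-1.
\end{cases}
$$
By~\eqref{chain}, a sequence of points is a chain if and only if its array is $A_w$ for some $w$. Thus the lengths of the chains in members of $\C$ are the lengths of the words in
$$
\Lang=\{w\in\Sigma^* : A_w\text{ is legal}\}.
$$

We use two standard facts about automata~\cite{HMU}. From a regular expression one can construct a finite automaton for the complement of its language. Given a finite automaton, one can decide whether it accepts infinitely many words, and if it does not, every accepted word is shorter than the number of states.

The use of regular languages here is due to~\cite{BRV}, and the description of a subset of a chain by its letters and gaps appears for graphs in~\cite{BCJO}.

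\begin{proposition}\label{regular}
A finite automaton accepting $\Lang$ can be constructed from $B$.
\end{proposition}
\begin{proof}
The principal submatrix of $A_w$ on the positions $i_1<\dots<i_r$ depends only on the letters $c_1,\dots,c_r$ in these positions and on which of the positions are consecutive. The words in which given data of this kind occur are described by the regular expression
$$
\Sigma^*\,c_1\,G_1\,c_2\,G_2\cdots G_{r-1}\,c_r\,\Sigma^*,
$$
where $G_s$ is the empty word if $i_{s+1}=i_s+1$ and is $\Sigma\Sigma^*$ otherwise. There are finitely many such expressions with $r\le k$, and we can test the submatrix belonging to each for legality. By Lemma~\ref{local}, $\Lang$ is the complement of the union of those that fail.
\end{proof}

\section{Decidability}\label{sec-decide}

It remains to treat classes without long chains. Until the end of Proposition~\ref{stretch}, suppose that every chain in a member of $\C$ has length at most $t$, where $t\ge2$.

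Let $X_1,\dots,X_n$ be $2t$-tuples of points of a permutation, with repetitions allowed, and let $a_i$ and $b_i$ be the first two entries of $X_i$. We also write $X_i$ for the set of its entries. These tuples form a \emph{frame} of order $n$ if:
\begin{enumerate}[(F1)]
\item the points $a_1,b_1,a_2,b_2,\dots,a_n,b_n$ are distinct and appear in this order from left to right,
\item the tuples all have the same leftmost point and the same rightmost point, and
\item for each $i$, the only interval of $X_i$ containing $a_i$ and $b_i$ is $X_i$ itself.
\end{enumerate}
The construction in part (a) below is borrowed from~\cite{BHV}, where pin sequences are sent from many pairs to the rightmost point. We send them to both ends, which is what makes part (b) true.

\begin{lemma}\label{frame}
\textup{(a)} Every simple member of $\C$ of length at least $2n$ contains a frame of order $n$.

\textup{(b)} A permutation containing a frame of order $n$ contains a simple permutation of length at least~$n$.
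\end{lemma}
\begin{proof}
(a) Let $a_1,b_1,\dots,a_n,b_n$ be the first $2n$ points from the left. Lemma~\ref{exist} gives two chains beginning with $a_i,b_i$, one including the leftmost point of the permutation and the other including the rightmost. Let $X_i$ list these two chains in turn, repeating its last entry until it has length $2t$. Then (F1) and (F2) are clear, and (F3) follows from~\eqref{forward}.

(b) Suppose that an interval contains $a_i$ and $a_j$, where $i<j$. It contains $b_i$ by (F1), then all of $X_i$ by (F3), and then all of $a_1,\dots,a_n$ by (F2). So $\{a_1,\dots,a_n\}$ is rigid, and Lemma~\ref{rigid} applies.
\end{proof}

Call a frame \emph{homogeneous} if the concatenation $X_iX_j$ has the same array for all $i<j$. We need Ramsey's theorem~\cite{Ramsey}: given $r$, $k$, and a finite set of colours, for all large $n$ every colouring of the $r$-subsets of $[n]$ is constant on the $r$-subsets of some $k$-set. The idea of stretching a homogeneous configuration also comes from~\cite{Ramsey}, where it is used to decide whether a universal sentence has an infinite model.

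\begin{proposition}\label{stretch}
The class $\C$ contains infinitely many simple permutations if and only if some member of $\C$ contains a homogeneous frame of order $k$.
\end{proposition}
\begin{proof}
If $\C$ has infinitely many simple members, then they contain frames of every order $n$, by Lemma~\ref{frame}(a). Colour each pair $i<j$ by the array of $X_iX_j$. The number of colours is bounded in terms of $t$, so for large $n$ Ramsey's theorem selects $k$ of the tuples that form a homogeneous frame.

Conversely, let $X_1,\dots,X_k$ be a homogeneous frame in a member of $\C$. All the $X_i$ have the same array $D$, since $X_2$ occurs both as the second half of $X_1X_2$ and as the first half of $X_2X_3$. Hence, for some $2t\times 2t$ matrix $E$, the array of $X_1\cdots X_k$ is the case $n=k$ of the matrix with $n\times n$ blocks
$$
M_n=
\begin{pmatrix}
D&E&\cdots&E\\
-E^{\mathsf T}&D&\cdots&E\\
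\vdots&\vdots&\ddots&\vdots\\
-E^{\mathsf T}&-E^{\mathsf T}&\cdots&D
\end{pmatrix}.
$$
Now take any $n\ge k$. A principal submatrix of $M_n$ of order at most $k$ meets at most $k$ of the diagonal blocks, so it is also a principal submatrix of the legal matrix $M_k$. By Lemma~\ref{local}, $M_n$ is legal, and so it is the array of a concatenation $X'_1\cdots X'_n$ of $2t$-tuples in some member of $\C$.

Conditions (F1)--(F3) can be checked on two tuples at a time, using only their array, and $X'_iX'_j$ has the same array as $X_1X_2$ whenever $i<j$. Therefore $X'_1,\dots,X'_n$ is a frame, and by Lemma~\ref{frame}(b), $\C$ has a simple member of length at least $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Construct the automaton of Proposition~\ref{regular} and test whether $\Lang$ is infinite. If it is, then $\C$ contains arbitrarily long chains, and hence infinitely many simple permutations by Lemma~\ref{long}. If it is not, then any $t\ge2$ exceeding the number of states bounds the lengths of the chains, and Proposition~\ref{stretch} applies. A frame of order $k$ has at most $2tk$ points, so we finish by searching the members of $\C$ of length at most $2tk$ for a homogeneous one.
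\end{proof}

\section{Concluding Remarks}

\noindent{\bf Other contexts.}
It was observed in~\cite{BRV} that carrying their method to other structures would require a new list of unavoidable substructures, and for graphs this is the route taken in~\cite{CKOS,BCJO}. The present argument needs no such list.

Consider finite structures with a given finite collection of irreflexive binary relations, ordered by induced containment. Put $\rel{p}{p}=0$, and for $p\ne q$ let $\rel{p}{q}$ record which relations hold from $p$ to $q$ and which from $q$ to $p$. Intervals and simplicity are then defined as before. The next result covers graphs, digraphs, tournaments, and posets. We are not aware of an earlier proof in this generality.

\begin{theorem}
Given a finite set $B$ of such structures, one can decide whether infinitely many nonisomorphic simple structures contain no member of $B$.
\end{theorem}
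\begin{proof}
Let $Q$ be the finite set of nonzero values of $\rel{p}{q}$, and read negation as exchanging the two directions. Lemma~\ref{local} still holds: the submatrices of order at most $3$ ensure that $A(i,j)=0$ is an equivalence relation and that $A$ defines a structure on its classes. The proofs of Lemmas~\ref{rigid}, \ref{exist}, and~\ref{long} and of Proposition~\ref{regular} are unchanged. So we may assume that we know a bound $t\ge3$ on the lengths of the chains in the class.

Redefine a frame of order $n$ to consist of distinct points $y_1,\dots,y_n$ together with a $3t$-tuple $X_e$ for each $3$-subset $e=\{h<i<j\}$ of $[n]$, such that $X_e$ begins with $y_h,y_i,y_j$ and these three points are rigid in $X_e$. Then $\{y_1,\dots,y_n\}$ is rigid, so Lemma~\ref{frame}(b) persists. So does Lemma~\ref{frame}(a), by taking a chain from each two of the three points to the third.

Call the frame homogeneous if the array of $X_eX_f$ depends only on how the elements of $e$ compare with those of $f$. For $3\le r\le6$, colour each $r$-subset $U$ of $[n]$ by the list of arrays of $X_eX_f$ with $e\cup f=U$, in lexicographic order of $(e,f)$. Four applications of Ramsey's theorem show that every frame of large order has a homogeneous subframe of order $3k$.

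Conversely, a homogeneous frame of order $3k$ in the class prescribes the array of $X_eX_f$ for all $3$-subsets $e,f$ of $[n]$, for any $n\ge3k$. Any $k$ rows of the resulting matrix involve at most $3k$ elements of $[n]$, so the matrix is legal by Lemma~\ref{local}. It is the array of a frame of order $n$, because the frame conditions, including the coincidences among initial entries, concern only two tuples at a time. Thus the class has infinitely many simple members exactly when it contains a homogeneous frame of order $3k$, and this is again a finite search.
\end{proof}

\minisec{What the classification provides}
Our algorithm ends in an exhaustive search, and for actual computation that of~\cite{BBPR} is far better. Nor does our proof identify the unavoidable families, which are of independent interest and which lead to the theorem on alternations and oscillations in~\cite{BRV}.

\end{document}
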